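\documentclass[envcountsame,a4paper]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\x}{\mathcal{X}}
\newcommand{\until}{\mathbin{\mathcal{U}}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\init}{\mathsf{init}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Synthesis of Succinct Systems Without Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A system that implements a CTL specification may need exponentially many
states, and yet have a short description as a program. Fearnley, Peled and
Schewe proved that short descriptions always exist precisely when PSPACE =
EXPTIME, and that short descriptions with polynomial response time always exist
precisely when EXPTIME $\subseteq$ P/poly. We give a short, self-contained proof
of both equivalences. One explicit formula shows that the two hypotheses are
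necessary, and one table lookup shows that they are sufficient. The proof uses
no tree automata, no alternation, and no model checking.
\end{abstract}

\section{Introduction}

In reactive synthesis, a problem that goes back to Church~\cite{Chu63}, a
formula is to be turned into a system that answers an unending sequence of
inputs correctly, however these inputs are chosen. For CTL, deciding whether
such a system exists is EXPTIME-complete~\cite{KV97}, and the system may need
exponentially many states. The number of states, however, says little about the
length of a program, since a single $n$-bit register already has $2^n$ of them.
Fearnley, Peled and Schewe~\cite{FPS} therefore asked whether one can always
make do with a \emph{small} online Turing machine, whose program and memory are
polynomial in the formula. They found the following answer:
\begin{quote}
PSPACE = EXPTIME holds exactly when all CTL formulas that have a model have a
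small one.
\end{quote}
A small machine can still be slow. Calling a machine \emph{fast} when the delay
between each input and its answer is polynomial, they obtained a second
equivalence:
\begin{quote}
EXPTIME $\subseteq$ P/poly holds exactly when all CTL formulas that have a model
have one that is small and fast.
\end{quote}

Their proof\footnote{Our comparisons refer to the arXiv version of~\cite{FPS}.
We do not treat its further results on specifications given as automata or in
LTL.} draws on a good deal of theory. One of the four implications combines
space-efficient model checking~\cite{KVW00} with the EXPTIME-hardness of
synthesis. Another simulates a universal alternating Turing machine, and relies
on APSPACE = EXPTIME~\cite{CKS81}. For the remaining two, the formula is
translated into an alternating tree automaton, then into a universal Co-B\"uchi
automaton, and then, by bounded synthesis~\cite{SF07}, into a safety automaton,
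whose emptiness tests guide a search for each output.

We derive all four implications from two elementary lemmas. The first
(Lemma~\ref{lem:formula}) gives a formula whose models must report any requested
cell in the tableau of a deterministic exponential time computation. A small
model is then a compressed tableau, which can be checked cell by cell, and a
small and fast model is an advice string. The second (Lemma~\ref{lem:synth})
computes the transition table of some model in exponential time. Looking up a
bit of this table is then a problem in EXPTIME, and either hypothesis makes the
lookup cheap. This needs no information about how the table was obtained, so we
are free to use the plainest construction available. Both lemmas are proved in
full.

The ingredients have a long history. Making a model answer an EXPTIME question
is the idea behind the P/poly implication in~\cite{FPS}. Guessing a compressed
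computation and checking it locally is the method of Meyer's theorem, and of the
theorem that EXPTIME $\subseteq$ PSPACE/poly implies PSPACE = EXPTIME; both
appear in the paper of Karp and Lipton~\cite{KL82} (see~\cite[Chapter 6]{AB09}
for the version with tableaux). Exponential time synthesis for CTL is due to
Kupferman and Vardi~\cite{KV97}. Our proof of it adapts the elimination method
of Pratt~\cite{Pra79} and of Emerson and Halpern~\cite{EH85}, including the
latter's cyclic treatment of eventualities, to trees whose branching is dictated
by the inputs. The word ``focus'' is borrowed from Lange and
Stirling~\cite{LS01}. Related questions about succinct solutions have been
studied for Markov decision processes~\cite{AAKMR02,Lib04}, and in Peter's
general framework for succinct systems~\cite{Pet12}. What we contribute is a
shorter route to the two equivalences.

\section{Preliminaries}

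\subsection{CTL Formulas}

Let $\Pi$ be the disjoint union of a set $\Pi_I$ of input propositions and a set
$\Pi_O$ of output propositions, and let $\Sigma_I = 2^{\Pi_I}$. Formulas are
generated by
\[
\phi ::= p \mid \lnot\phi \mid \phi\lor\phi \mid Q\x\phi \mid Q(\phi\until\phi),
\qquad p\in\Pi,\quad Q\in\{A,E\}.
\]
The other Boolean connectives, and $AG$ (``at every node''), are the usual
abbreviations. We write $|\phi|$ for the number of nodes in the parse tree. The
propositions count towards the size of a specification, so we assume that each
of them occurs in $\phi$.

A \emph{computation tree} has the nodes $v\in\Sigma_I^*$, where the children of
$v$ are the words $va$ with $a\in\Sigma_I$. Each node has a label
$l(v)\subseteq\Pi$, subject to $l(va)\cap\Pi_I=a$. We call $l(v)\cap\Pi_I$ the
\emph{input} of $v$. As in~\cite{FPS}, the input of the root is chosen by the
system. The tree is a \emph{model} of $\phi$ if its root satisfies $\phi$ in the
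standard semantics.

To treat the two quantifiers together, we read $A$ as ``all'' and $E$ as
``some''. Thus $v\models Q\x\psi$ means that $Q$ children of $v$ satisfy $\psi$.
For until, we use the familiar description as a least fixed point: the set of
nodes that satisfy $Q(\alpha\until\beta)$ is a solution $Z$ of
\begin{equation}
\label{eq:until}
v\in Z \iff v\models\beta, \text{ or } v\models\alpha
\text{ and $Q$ children of $v$ lie in $Z$,}
\end{equation}
and it is contained in every set $Z$ that obeys the implication from right to
left.

\subsection{Mealy Machines}

We let the states of a Mealy machine remember the latest input and output. Such
a machine consists of a finite set of states, an initial state $\start$, a
transition function $\tau$, and a label $l(s)\subseteq\Pi$ for each state $s$,
where $l(\tau(s,a))\cap\Pi_I=a$. It generates the computation tree in which $v$
carries the label of the state reached by reading $v$. A machine is called a
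model of $\phi$ if its tree is one.

\subsection{Online Turing Machines}

An \emph{online Turing machine} is a deterministic machine with a storage tape
of fixed length and given initial contents. It alternately reads a letter from
$\Sigma_I$ and, after some computation, answers with a letter from $2^{\Pi_O}$.
Letters are transferred one bit at a time. The first input letter is fixed as
part of the machine, so the answers to all input sequences again form a
computation tree.\footnote{In~\cite{FPS}, a machine that stops answering is
taken to output $\emptyset$ forever. This makes no difference here: the machines
that we build always answer, and no model of the formulas in
Section~\ref{sec:small} ever outputs $\emptyset$.} The \emph{size} of the
machine is the length of its description, which includes the action table and
the entire initial storage tape.

We say that CTL has \emph{small} models if there is a polynomial $q$ such that
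every formula $\phi$ with a model has an online Turing machine model of size at
most $q(|\phi|)$. It has \emph{small and fast} models if, in addition, these
machines can be chosen to need at most $q(|\phi|)$ steps for each answer.

\section{Small Models Force PSPACE = EXPTIME}
\label{sec:small}

Fix a language $L\subseteq\{0,1\}^*$ in EXPTIME. Our plan is to write down a
formula whose models know the tableau of a machine for $L$, and then to search
for a small description of that tableau.

Take a deterministic one-tape machine that decides $L$ in exponential time,
starts and halts on cell~$0$, and keeps its configuration once it has halted.
For words of length $n\ge1$, choose $m$ polynomial in $n$ such that $N=2^m$
exceeds $n$ plus the running time, and close the tape into a ring of $N$ cells.
An \emph{address} is a triple $a=(w,t,i)$ with $w\in\{0,1\}^n$ and $0\le t,i<N$.
Addresses are thus the strings of $k=n+2m$ bits. Let $C(a)$ be the content of
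cell $i$ at time $t$ in the run on $w$, together with the control state if the
head is there. These values lie in a fixed finite alphabet $\Gamma$, and
$C(w,N-1,0)$ tells us whether $w\in L$.

For $t>0$ and $d\in\{-1,0,1\}$, put $a^{(d)}=(w,\,t-1,\,(i+d)\bmod N)$. There is
a fixed local rule $f:\Gamma^3\to\Gamma$ such that
\begin{equation}
\label{eq:tableau}
C(a)=\begin{cases}
\init(w,i) & \text{if $t=0$,}\\
f\bigl(C(a^{(-1)}),C(a^{(0)}),C(a^{(1)})\bigr) & \text{if $t>0$,}
\end{cases}
\end{equation}
where $\init(w,i)$ is the $i$th symbol of the initial configuration on $w$. By
induction on $t$, the function $C$ is the only solution of~\eqref{eq:tableau}.

Our formula has the input propositions $x=(x_1,\dots,x_k)$, so that input
letters are addresses. Its output propositions are $y=(y_1,\dots,y_k)$, and
$p_\gamma$ for $\gamma\in\Gamma$. We need two kinds of propositional formula:
\begin{itemize}
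\item $I_\gamma(x)$ says that $x$ is an address $(w,0,i)$ with
$\init(w,i)=\gamma$;
\item $P_d(y,x)$ says that $y$ is an address with $t>0$, and that $x=y^{(d)}$.
\end{itemize}
Both have size polynomial in $n$. The first distinguishes the cases
$i=0,\dots,n-1$ and $i\ge n$. The second only compares bit strings and adds one
to a binary number, which flips a bit exactly when all lower bits are~$1$. Now
let
\begin{align*}
\phi_n ={}& AG \bigwedge_{j=1}^{k}
 \bigl((x_j\to A\x y_j)\land(\lnot x_j\to A\x\lnot y_j)\bigr)\\
{}\land{}& AG \bigwedge_{\gamma\in\Gamma}\Bigl(p_\gamma\leftrightarrow
 \Bigl[I_\gamma(x)\lor
 \bigvee_{f(\gamma_{-1},\gamma_0,\gamma_1)=\gamma}\ \bigwedge_{d=-1}^{1}
 E\x\bigl(P_d(y,x)\land p_{\gamma_d}\bigr)\Bigr]\Bigr).
\end{align*}
Call a node with input $a$ \emph{correct} if $p_{C(a)}$ holds there and no other
$p_\gamma$ does.

\begin{lemma}
\label{lem:formula}
The formula $\phi_n$ has size polynomial in $n$, it has a model, and every node
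of every model is correct.
\end{lemma}

\begin{proof}
The size bound is clear. The first line of $\phi_n$ says that $y$ repeats the
input of the parent. Consider a tree with this property, and a node $v$ with
input $a=(w,t,i)$. Then $E\x(P_d(y,x)\land p_\gamma)$ holds at $v$ exactly when
$t>0$ and the child $va^{(d)}$ satisfies $p_\gamma$. Suppose that $t=0$, or that
the three children $va^{(d)}$ are correct. By~\eqref{eq:tableau}, the square
bracket holds at $v$ exactly for $\gamma=C(a)$. Hence the equivalences in the
second line hold at $v$ if, and only if, $v$ is correct.

Induction on $t$, for all nodes at once, now shows that the nodes of a model are
correct. Conversely, a tree in which $y$ repeats the input of the parent and all
nodes are correct is a model. Such a tree is generated by a Mealy machine that
remembers its last two inputs. \qed
\end{proof}

Suppose that CTL has small models, with polynomial $q$. Given a word $w$ of
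length $n$, we go through all online Turing machines $\mathcal M$ of size at
most $q(|\phi_n|)$. For an address $a$, run $\mathcal M$ on its initial letter
followed by $a$. If its answer to $a$ contains exactly one $p_\gamma$, set
$C_{\mathcal M}(a)=\gamma$, and otherwise leave $C_{\mathcal M}(a)$ undefined.
This takes polynomial space, as a counter of polynomial length detects when
$\mathcal M$ has entered a loop. We can therefore test in polynomial space, one
address at a time, whether $C_{\mathcal M}$ is total and
solves~\eqref{eq:tableau}.

By Lemma~\ref{lem:formula}, a small model of $\phi_n$ passes the test. Every
machine that passes has $C_{\mathcal M}=C$, so the first such machine tells us
$C(w,N-1,0)$. Hence $L$ is in PSPACE. As PSPACE $\subseteq$ EXPTIME always
holds, the first implication follows.

\begin{theorem}
If CTL has small models, then PSPACE = EXPTIME.
\end{theorem}

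\section{PSPACE = EXPTIME Yields Small Models}
\label{sec:lookup}

For the converse, we first compute a Mealy machine for $\phi$ in exponential
time, and then simulate it without ever storing it.

An \emph{eventuality} is a subformula of $\phi$ of the form
$e=Q(\alpha\until\beta)$. We may assume that there is one, because $\phi$ is
equivalent to $E(\phi\until\phi)$. Let $\cl(\phi)$ consist of the subformulas of
$\phi$, and of the formula $Q\x e$ for each eventuality
$e=Q(\alpha\until\beta)$. A \emph{type} is a set $\theta\subseteq\cl(\phi)$ that
respects $\lnot$ and $\lor$, and that contains such an $e$ exactly when it
contains $\beta$, or both $\alpha$ and $Q\x e$. A \emph{fan} for $\theta$ is a
family of types $(\theta_a)_{a\in\Sigma_I}$ with $\theta_a\cap\Pi_I=a$ such
that, for every formula $Q\x\psi\in\cl(\phi)$,
\[
Q\x\psi\in\theta \iff \psi\in\theta_a \text{ for $Q$ letters $a$.}
\]
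In a computation tree, the formulas of $\cl(\phi)$ that hold at a node $v$ form
a type $\tp(v)$, and the types of the children of $v$ form a fan for $\tp(v)$.

\paragraph{The algorithm.}
We start with the set $S$ of all types, and work in rounds. A round builds a
list $L_e$, initially empty, for each eventuality $e=Q(\alpha\until\beta)$. For
as long as possible, we append to $L_e$ an unlisted type $\theta\in S$ that has
a fan $(\theta_a)$ within $S$ with the following property:
\begin{itemize}
\item[$(*)$] if $e\in\theta$ and $\beta\notin\theta$, then, for $Q$ letters $a$,
the type $\theta_a$ contains $e$ and is already in $L_e$.
\end{itemize}
We record this fan as $F(\theta,e)$. At the end of the round, we remove from $S$
each type that is missing from some list. We stop after a round that removes
nothing. Each $L_e$ is then a linear ordering of $S$.

There are $2^{O(|\phi|)}$ types, so the algorithm makes $2^{O(|\phi|)}$ searches
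for a fan. Besides $\theta_a\in S$ and $\theta_a\cap\Pi_I=a$, a search has
$O(|\phi|)$ conditions to meet. Each asks that $\theta_a$ lie in a given set of
types, either for all $a$ or for some $a$. We try all ways of choosing a
witnessing letter for each condition of the second kind. Once these are fixed,
the requirements on different letters are independent, and each $\theta_a$ can
be sought by scanning $S$. The total time is $2^{O(|\phi|^2)}$.

\paragraph{The types of a model survive.}
Fix a computation tree, and suppose that all of its types are in $S$ when a
round begins. Fix $e=Q(\alpha\until\beta)$, and let $Z$ be the set of nodes that
satisfy $e$ and whose type is in $L_e$ when the round ends. For a node $v$,
consider the fan formed by its children. If $v\not\models e$ or $v\models\beta$,
then $(*)$ is vacuous, so $\tp(v)$ gets listed. If $v\models\alpha$ and $Q$
children of $v$ lie in $Z$, then $v\models e$ and $(*)$ is met, so again
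$\tp(v)$ gets listed. Thus $Z$ obeys~\eqref{eq:until} from right to left, and
contains every node that satisfies $e$. So all types of the tree are listed, and
none is removed. In particular, if $\phi$ has a model, then some type in the
final set $S$ contains $\phi$.

\paragraph{The machine.}
Arrange the eventualities in a cycle. The states of the Mealy machine
$\mathcal T(\phi)$ are the pairs $(\theta,e)$ of a type $\theta\in S$ and an
eventuality $e$, which we call the \emph{focus}. The label of $(\theta,e)$ is
$\theta\cap\Pi$, and $\start$ is the first state with $\phi\in\theta$. On input
$a$, the type becomes the member $\theta_a$ of the fan $F(\theta,e)$. The focus
is kept if $\theta_a$ precedes $\theta$ in $L_e$, and otherwise it moves one
place along the cycle. As the lists are finite, it cannot be kept forever. Hence
every infinite path, wherever it starts, brings every eventuality into focus.

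Let $\theta_v$ be the type that $\mathcal T(\phi)$ reaches at the node $v$ of
its tree. We show, by induction on the subformulas $\psi$ of $\phi$, that
$v\models\psi$ if, and only if, $\psi\in\theta_v$. For propositions, $\lnot$,
$\lor$, and $Q\x$, this is the definition of labels, types, and fans. For
$e=Q(\alpha\until\beta)$, the same definitions and the induction hypothesis show
that $Z=\{v : e\in\theta_v\}$ solves~\eqref{eq:until}. So $Z$ contains every
node that satisfies $e$. It remains to exclude \emph{bad} nodes, which lie in
$Z$ but do not satisfy $e$.

At a bad node $v$, equation~\eqref{eq:until} shows that $\beta$ fails, that
$\alpha$ holds, and that $Q$ children lie in $Z$, although it is not true that
$Q$ children satisfy $e$. For either value of $Q$, some child must be bad. If
the focus at $v$ is $e$, then $(*)$ says more: $Q$ children lie in $Z$ and have
a type that precedes $\theta_v$ in $L_e$. In this case we can choose the bad
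child among these, and its focus is again $e$. Repeating these choices gives an
infinite path of bad nodes. This path brings $e$ into focus, and from then on it
descends in $L_e$ forever, which is impossible. The induction is complete, and
in particular the root satisfies $\phi$.

We encode a state by the characteristic vector of its type, beginning with the
propositions, followed by the number of its focus. This gives our second lemma.

\begin{lemma}
\label{lem:synth}
From a CTL formula $\phi$ that has a model, one can compute in time
$2^{O(|\phi|^2)}$ a Mealy machine $\mathcal T(\phi)$ that is a model of $\phi$.
Its states are strings of $O(|\phi|)$ bits, each of which begins with its own
label.
\end{lemma}

Now consider the single language
\[
\texttt{LOOKUP}=\{(\phi,s,a,j) : \text{the $j$th bit of $\tau(s,a)$ in
$\mathcal T(\phi)$ is $1$}\}.
\]
It lies in EXPTIME: we run the algorithm, reject if it finds no type containing
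$\phi$, and otherwise inspect the table of $\tau$.

For a formula $\phi$ with a model, let $\mathcal M(\phi)$ be the online Turing
machine that stores $\phi$ and a state $s$ of $\mathcal T(\phi)$, initially
$\start$. The label of $\start$ provides its initial letter and its first
answer. On each later letter $a$, it obtains $\tau(s,a)$ from $O(|\phi|)$ calls
to a subroutine for \texttt{LOOKUP}, replaces $s$ by the result, and answers
with the output part of the new label. This machine generates the same tree as
$\mathcal T(\phi)$, so it is a model of $\phi$. Its queries have length
polynomial in $|\phi|$, and all work outside the subroutine takes polynomial
time and space. If PSPACE = EXPTIME, then one fixed polynomial space subroutine
serves for all $\phi$, and $\mathcal M(\phi)$ is small.

\begin{theorem}
If PSPACE = EXPTIME, then CTL has small models.
\end{theorem}

\section{Small and Fast Models Force EXPTIME $\subseteq$ P/poly}

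The class P/poly consists of the languages that can be decided in polynomial
time with the help of a polynomially long advice string, which depends only on
the length of the input. Let $L$ be in EXPTIME, and let $\phi_n$ be the formula
from Section~\ref{sec:small}. As the advice for length $n$, we take the
description of a small and fast model of $\phi_n$. Given $w$, we simulate this
model on its initial letter followed by the address $(w,N-1,0)$, which takes
polynomial time. By Lemma~\ref{lem:formula}, the answer reveals $C(w,N-1,0)$,
and hence whether $w\in L$.

\begin{theorem}
If CTL has small and fast models, then EXPTIME $\subseteq$ P/poly.
\end{theorem}

\section{EXPTIME $\subseteq$ P/poly Yields Small and Fast Models}

For the last implication, we reuse the machine $\mathcal M(\phi)$ from
Section~\ref{sec:lookup}. If EXPTIME $\subseteq$ P/poly, then \texttt{LOOKUP}
has a polynomial time algorithm with advice, and we make this our subroutine.
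The queries of $\mathcal M(\phi)$ have length polynomial in $|\phi|$, so the
advice strings for all lengths up to that bound fit together on an initial
storage tape of polynomial length. Each answer now costs $O(|\phi|)$ polynomial
time calls, so $\mathcal M(\phi)$ is both small and fast.

\begin{theorem}
If EXPTIME $\subseteq$ P/poly, then CTL has small and fast models.
\end{theorem}

\end{document}
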